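\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\begin{center}
{\Large\bf Exact Horizon, Area Spectrum and Temperature of the
Schwarzschild Black Hole\\[2mm] in Noncommutative Spaces}\\[3mm]
(Claude. Autonomous unpublished manuscript)
\end{center}

\begin{abstract}
We obtain the horizon, the area spectrum and the Hawking temperature of a
Schwarzschild black hole for every value of the parameter $\theta$ of
space/space noncommutativity. The momentum dependent horizon found earlier
comes from a noncommutativity tensor that is singular at $r=2GM$. The
regular tensor is fixed uniquely by a field equation, and we quantize it
without expanding in $\theta$. The horizon is then the equatorial Podle\'s
quantum sphere with $q=\exp(-\theta/8G^2M^2)$. It consists of cells of area
$2\pi\theta q^{2n+1}$, and its total area is
$2\pi\theta/\sinh(\theta/8G^2M^2)$. A scalar field in a regular state is
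emitted from it at exactly the temperature $1/8\pi GM$.
\end{abstract}

\section{Introduction}
Coordinates that fail to commute appear on D-branes in a background
$B$ field \cite{sw}, and they are a common model of geometry at short
distances. One writes
\begin{equation}
[\hat x^\mu,\hat x^\nu]=i\theta^{\mu\nu}.
\end{equation}
Components $\theta^{0i}$ conflict with perturbative unitarity \cite{gm}, so
we keep only space/space noncommutativity. With suitable axes,
\begin{equation}\label{moyal}
[\hat X,\hat Y]=i\theta,\qquad [\hat X,Z]=[\hat Y,Z]=0,
\end{equation}
where $\theta>0$ is an area. These relations are realized by the Bopp shift
$\hat X=x-\theta p_y/2$, $\hat Y=y+\theta p_x/2$ of canonical variables
\cite{cst}.

Nasseri \cite{n1} made this shift in the Schwarzschild metric. At first
order in $\theta$ the horizon, its area and its temperature came out
depending on an angular momentum $L_z$, and at second order the horizon
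depends on linear momenta too \cite{n2}. Later work has smeared the mass in
a commutative spacetime \cite{nss}, or has expanded gauge theories of gravity
to second order \cite{gauge}. In the latter case the horizon is reported
as fixed or as shifted, depending on the model \cite{recent}. Exact
Schwarzschild solutions of twisted gravity are known \cite{ss,os}, with a
noncommutativity that is chosen for its symmetry and does not tend to
(\ref{moyal}) at infinity. Fuzzy horizons \cite{fuzzy} and nonassociative
analogues of Podle\'s spheres \cite{bm} have been introduced by deforming the
spheres of symmetry directly. Hawking radiation with noncommuting time has
been studied in \cite{hsy}. The work closest to ours is that of Blaschke and
Steinacker \cite{bs}, who found an asymptotically constant
$\theta^{\mu\nu}$ on the Schwarzschild spacetime from Maxwell's equations.
Their tensor is complex and has time components, and they treat it
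semiclassically and with a formal star product.

Here we keep (\ref{moyal}) exactly and construct the black hole exterior as
an algebra of operators at finite $\theta$. The input is that
$\theta^{\mu\nu}$ be regular at the horizon. The quantum geometry of the
horizon then follows, and it carries an $SU_q(2)$ symmetry although
(\ref{moyal}) breaks rotations. We find its area spectrum in closed form,
and we derive the temperature from a quantum field on the noncommutative
space. None of these quantities depends on the momentum of a probe. Our
units are $\hbar=k_B=1$, with unit speed of light.

Section 2 determines the noncommutativity tensor and then treats the
horizon, the area spectrum and the temperature in turn. Section 3 collects
the results and states their limits.

\section{Noncommutativity and the Schwarzschild horizon}
We start from
\begin{equation}\label{metric}
ds^2=f\,dt^2-\frac{dr^2}{f}-r^2(d\vartheta^2+\sin^2\vartheta\,d\phi^2),
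\qquad f=1-\frac Rr,\quad R=2GM .
\end{equation}
In commutative space the horizon $r=R$ has area $4\pi R^2$, surface gravity
$\kappa=f'(R)/2$ and temperature $\kappa/2\pi$. We write
$c=\cos\vartheta$ and $w=\sin\vartheta\,e^{i\phi}$. The letter $C$ denotes
constants.

A curved space has no preferred Cartesian coordinates, so one must decide
which functions obey (\ref{moyal}). This is the choice of a tensor
$\theta^{\mu\nu}$ on $r>R$ that tends to the constant one at infinity. It
defines the bracket $\{a,b\}=\theta^{\mu\nu}\partial_\mu a\,\partial_\nu b$.
We require that
\begin{enumerate}
\item[(i)] $\theta^{\mu\nu}$ is independent of $t$, and $\theta^{t\nu}=0$;
\item[(ii)] $\nabla_\mu\theta^{\mu\nu}=0$, so that brackets integrate to zero
and integration can become a trace;
\item[(iii)] $\theta^{\mu\nu}$ depends on its value at infinity linearly, and
covariantly under rotations;
\item[(iv)] the scalar $\theta_{\mu\nu}\theta^{\mu\nu}$ is bounded.
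\end{enumerate}
The exterior is simply connected, so (i) and (ii) give a function $Z$ with
\begin{equation}\label{pot}
\theta^{ik}=\frac{\theta\,\epsilon^{ikl}\partial_lZ}{r^2\sin\vartheta},
\qquad
\frac12\theta_{\mu\nu}\theta^{\mu\nu}
=\theta^2\left[(\partial_rZ)^2+\frac{|\nabla_SZ|^2}{r^2f}\right].
\end{equation}
Here $\epsilon^{r\vartheta\phi}=1$ and $\nabla_S$ is the gradient on the unit
sphere. Every bracket of this form obeys the Jacobi identity, and $t$ and
$Z$ are central. Normalize $Z$ to have zero mean on one sphere. By (iii),
$\theta Z$ is the scalar product of the asymptotic vector $(0,0,\theta)$ with
a rotationally symmetric vector field, and such a field is radial. Hence
\begin{equation}\label{family}
Z=u(r)\,c,\qquad \theta^{r\phi}=\frac{\theta u}{r^2},\qquad
\theta^{\vartheta\phi}=\frac{\theta u'\cot\vartheta}{r^2},\qquad
\theta^{r\vartheta}=0,
\end{equation}
with $u'\to1$ at infinity. We take $u$ to be smooth on $[R,\infty)$ with
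bounded derivatives. We also take $u'>0$, which means that
$\theta^{\mu\nu}$ does not vanish on the axis, and we put $\lambda=u'(R)$.

The choice made in \cite{n1} is $u=r$. At first order the Bopp shift replaces
$r$ by $r-\frac12\theta^{r\phi}L_z$, which moves the zero of $f$ to
\begin{equation}\label{shift}
r=R+\frac{\theta\,u(R)L_z}{2R^2}.
\end{equation}
For $u=r$ this is the first order root of the cubic equation of \cite{n1},
whose parameter is $2\theta$ in our notation. On the other hand,
(\ref{pot}) shows that (iv) is equivalent to
\begin{equation}\label{reg}
u(R)=0 .
\end{equation}
So the displacement (\ref{shift}) occurs precisely when
$\theta_{\mu\nu}\theta^{\mu\nu}$ diverges at the horizon. Higher orders do
not repair the choice $u=r$, because no algebra can satisfy both
(\ref{moyal}) and its horizon equation $\hat X^2+\hat Y^2+Z^2=R^2$. Indeed,
commuting this equation with $\hat X\pm i\hat Y$ gives $\hat X=\hat Y=0$.
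From now on we impose (\ref{reg}).

All the derivations below hold for any such $u$, and only the number
$\lambda$ enters the results. To fix it we use a field equation. In flat
space $\partial_\rho\theta_{\mu\nu}=0$. Condition (ii) is the covariant trace
of this equation, and we add its antisymmetric part
$\nabla_{[\rho}\theta_{\mu\nu]}=0$. By (\ref{pot}) this reads
\begin{equation}\label{maxwell}
\partial_r(r^2\partial_rZ)+f^{-1}\nabla_S^2Z=0 .
\end{equation}
It is solved by
\begin{equation}\label{wald}
Z=rf\cos\vartheta=(r-R)\cos\vartheta,\qquad \lambda=1 .
\end{equation}
The corresponding two-form is Wald's uniform magnetic field \cite{wald}, and
the function (\ref{wald}) also appears as a Darboux coordinate in \cite{bs}.

This solution is unique even without (iii). Consider any tensor obeying (i),
(ii), (iv) and (\ref{maxwell}), with the same limit at infinity and with no
monopole flux $\oint\theta_{\vartheta\phi}\,d\vartheta\,d\phi$. Let $v(r)$ be
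the coefficient of a real spherical harmonic of degree $\ell$ in the
difference of the two potentials. For $\ell=0$ the flux condition gives
$v'=0$. For $\ell\ge1$ we have $(r^2v')'=\ell(\ell+1)v/f$. By (iv), $v'$ is
bounded and $v\to0$ as $r\to R$. Moreover
\begin{equation}
(r^2vv')'=r^2v'^2+\frac{\ell(\ell+1)}{f}v^2,\qquad
\Big(v'+\frac{2v}{r}\Big)'=\Big(\frac{\ell(\ell+1)}{f}-2\Big)\frac{v}{r^2}.
\end{equation}
If $v\not\equiv0$, the first identity gives $vv'>0$ for large $r$, and we may
take $v,v'>0$ there. By the second, $v'+2v/r$ is then positive and
increasing. This is impossible, because the condition at infinity gives
$v'\to0$ and hence $v/r\to0$. Thus $v=0$, and the tensor is the one given by
(\ref{wald}).

We next find the coordinates that obey (\ref{moyal}). At fixed $Z$ and
$\phi$, define a variable $j\ge0$ by
\begin{equation}\label{flow}
\partial_jr=\frac{u}{r^2},\qquad \partial_jc=-\frac{u'}{r^2}\,c,
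\end{equation}
with $j=0$ on the axis, where $u(r)=|Z|$ and $c=\pm1$. The sign
distinguishes the northern and southern halves of space. Equations
(\ref{flow}) preserve $uc$. Their solution is smooth in
$(j,|Z|)\in[0,\infty)^2$, and at $Z=0$ it is
\begin{equation}\label{atzero}
r=R,\qquad c=\pm e^{-\lambda j/R^2}.
\end{equation}
For $Z\ne0$, $r$ increases to infinity with $j$. Thus
$(j,|Z|)\mapsto(r,|c|)$ is one-to-one onto $[R,\infty)\times(0,1]$. It is a
diffeomorphism up to the boundary, because (\ref{flow}) gives
\begin{equation}\label{jac}
dj\wedge dZ=r^2\,dr\wedge dc .
\end{equation}
The bracket (\ref{family}) becomes
$\{a,b\}=\theta(\partial_ja\,\partial_\phi b-\partial_\phi a\,\partial_jb)$.
Therefore
\begin{equation}
X+iY=\sqrt{2j}\,e^{i\phi}
\end{equation}
satisfies $\{X,Y\}=\theta$, and $\sqrt{-g}=1$ in the coordinates
$(t,X,Y,Z)$. For (\ref{wald}), integration gives
\begin{equation}
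X^2+Y^2=(r-R)^2(1-c^2)+4R(r-R)(1-|c|)-2R^2\ln|c| .
\end{equation}
At $M=0$ these are the Cartesian coordinates. At $M>0$ each open half of the
exterior is a half-space $\pm Z>0$, bounded at $Z=0$ by a hemisphere of the
horizon.

We now quantize. The relations (\ref{moyal}) act on
$L^2(\mathbb R,dZ)\otimes\ell^2$ by
$(\hat X+i\hat Y)|n\rangle=\sqrt{2\theta n}\,|n-1\rangle$, $n=0,1,\dots$.
To a finite sum $a=\sum_ma_m(j,Z)e^{im\phi}$ we assign the operator
\begin{equation}\label{rule}
\langle n|\hat a|n'\rangle=a_{n'-n}\big(\tfrac12\theta(n+n'+1),Z\big).
\end{equation}
This rule sends $X,Y$ to $\hat X,\hat Y$. On axisymmetric functions it is the
substitution $X^2+Y^2\to\hat X^2+\hat Y^2$, that is,
$j\to j_n=\theta(n+\frac12)$. It therefore extends the ordering
$r\to\sqrt{\hat r\hat r}$ of \cite{n1}. Away from the lowest levels, the
operator product corresponds to
\begin{equation}
a_me^{im\phi}\star b_ke^{ik\phi}
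=a_m(j-\tfrac12k\theta)\,b_k(j+\tfrac12m\theta)\,e^{i(m+k)\phi}.
\end{equation}
This is the star product of the twist $\partial_j\wedge\partial_\phi$. The
metric does not depend on $\phi$, so all star products in its connection and
curvature are ordinary products. By this argument, which is due to
\cite{ss,os}, (\ref{metric}) solves the twisted vacuum Einstein equations off
the axis to all orders.

The functions $f,c,w$ are smooth and separate the points of the whole region
$r\ge R$, including the equatorial plane. Their operators are bounded, with
$\hat w|n\rangle=\sqrt{1-c(\theta n,Z)^2}\,|n-1\rangle$. Their nonzero
commutators are central differences in $j$ with step $\theta$. By
(\ref{flow}) all $j$-derivatives of $f$ and $c$ are bounded. Taylor's theorem
therefore gives, for $a,b\in\{f,c,w,\bar w\}$,
\begin{equation}
[\hat a,\hat b]=i\,\widehat{\{a,b\}}+O(\theta^3),\qquad
\tfrac12(\hat w^\dagger\hat w+\hat w\hat w^\dagger)+\hat c^2=1+O(\theta^2)
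\end{equation}
in operator norm. So the classical relations are recovered uniformly, also at
the horizon and on the equatorial plane. The noncommutative exterior is the
unital $C^*$-algebra $\mathcal A$ generated by $\hat f,\hat c,\hat w$.

We can now determine the horizon. In commutative space, the functions on the
horizon are the functions on $r\ge R$ modulo the closed ideal generated by
$f$. Accordingly, the horizon algebra is $\mathcal A/\mathcal I$, where
$\mathcal I$ is the closed two-sided ideal generated by $\hat f$. Put
\begin{equation}\label{q}
q=\exp\Big(-\frac{\lambda\theta}{2R^2}\Big).
\end{equation}
Since $u$ and $f$ have simple zeros at $R$, we have $|\partial_jf|\le Cf$ and
$|u'/r^2-\lambda/R^2|\le Cf$. The first bound shows that $f$ changes by a
bounded factor when $j$ changes by at most $\theta$. The second bound and
(\ref{flow}) then give
\begin{equation}
\big|c(j_n+\delta,Z)-e^{-\lambda\delta/R^2}c(j_n,Z)\big|\le Cf(j_n,Z)
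\end{equation}
for $|\delta|\le\theta$ and $j_n+\delta\ge0$, uniformly in $n$ and $Z$. We
use this with $\delta=-\theta$, $-\theta/2$ and $\theta/2$. It shows that in
each of the relations
\begin{equation}\label{podles}
\hat w\hat c=q^2\hat c\hat w,\qquad
\hat w^\dagger\hat w=1-q^{-2}\hat c^2,\qquad
\hat w\hat w^\dagger=1-q^2\hat c^2
\end{equation}
the difference $S\in\mathcal A$ of the two sides is a bounded operator times
$\hat f$. Hence $S^\dagger S\le C\hat f^2$, and $S$ vanishes in the quotient.
The relations (\ref{podles}) thus hold exactly in $\mathcal A/\mathcal I$.

These are the defining relations of the equatorial Podle\'s sphere
\cite{pod}. The generators used in \cite{dlps} are $\hat w^\dagger$ and
$q\hat c$. We denote the universal $C^*$-algebra of the relations by
$C(S^2_q)$. It is a homogeneous space of $SU_q(2)$, and the direct sum of its
two representations
\begin{equation}\label{reps}
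\pi_\pm(\hat c)|n\rangle=\pm q^{2n+1}|n\rangle,\qquad
\pi_\pm(\hat w)|n\rangle=\sqrt{1-q^{4n}}\,|n-1\rangle
\end{equation}
is faithful \cite{pod,sheu}. We have just obtained a surjection
$C(S_q^2)\to\mathcal A/\mathcal I$. To see that it is injective, let
$Z\to0^\pm$. The generators of $\mathcal A$ and their adjoints are uniformly
bounded band matrices with entries continuous in $|Z|$, so they converge
strongly. The limits define two representations of $\mathcal A$. By
(\ref{atzero}) they annihilate $\hat f$ and coincide with (\ref{reps}). The
faithful representation $\pi_+\oplus\pi_-$ therefore factors through our
surjection, which must be injective. We conclude that for all $\theta>0$ and
$M>0$
\begin{equation}\label{horizon}
r_{\rm h}=R,\qquad \mathcal A/\mathcal I\cong C(S^2_q).
\end{equation}
\emph{The horizon has a sharp radius, and it is a Podle\'s quantum sphere.}

We turn to the area. By (\ref{atzero}) the area element of the horizon is
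$R^2|dc|\,d\phi=\lambda|c|\,dX\,dY$. On the plane (\ref{moyal}),
$\int dX\,dY$ becomes $2\pi\theta\Tr$. The integral of an element $S$ of the
horizon algebra is therefore
\begin{equation}\label{int}
\oint S=2\pi\theta\lambda\sum_\pm\sum_{n=0}^\infty
q^{2n+1}\langle n|\pi_\pm(S)|n\rangle .
\end{equation}
The eigenvalues $\pm q^{2n+1}$ of $\hat c$ are simple and isolated. Their
projections belong to the horizon algebra and cannot be subdivided. They are
its elementary axisymmetric cells, one for each $n$ on each hemisphere. Their
areas, and the total area, are
\begin{equation}\label{area}
A_n=2\pi\theta\lambda\,q^{2n+1},\qquad
A=2\sum_{n=0}^\infty A_n
=\frac{2\pi\theta\lambda}{\sinh(\lambda\theta/2R^2)} .
\end{equation}
For $\lambda=1$ and $R\to\infty$, each $A_n$ tends to the area quantum
$2\pi\theta$ of the flat plane \cite{rsv}.

There are two checks of (\ref{area}). First, $A$ should be the limit of
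$\delta^{-1}\int\sqrt{-g}\,d^3x$ over the shell $R\le r\le R+\delta$. The
eigenvalue $r(j_n,Z)$ of $\hat r$ increases with $|Z|$. It reaches
$R+\delta$ at $|Z|=u(R+\delta)c_n$, where $c_n$ is the value of $|c|$ at that
point. By (\ref{jac}) the volume of the shell is
\begin{equation}
2\pi\theta\int dZ\,\Tr\mathbf 1(\hat r\le R+\delta)
=4\pi\theta\,u(R+\delta)\sum_nc_n .
\end{equation}
As $\delta\to0$, (\ref{flow}) gives $c_n\to q^{2n+1}$ and
$c_n\le e^{-\lambda j_n/2R^2}$. Dominated convergence reproduces $A$. Second,
the unique $SU_q(2)$-invariant state on $C(S_q^2)$ is known to be
$\frac12(1-q^2)\sum_{\pm,n}q^{2n}\langle n|\pi_\pm(S)|n\rangle$ \cite{nm}.
This equals $A^{-1}\oint S$. So the area inherited from the exterior is
invariant under the quantum group.

It remains to find the temperature. The formula $\kappa/2\pi$ cannot be
assumed at finite $\theta$, so we consider a massless complex scalar field
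$\Phi(t,Z)$. Its values are Hilbert--Schmidt operators on $\ell^2$, with
$\partial_X\Phi=\frac i\theta[\hat Y,\Phi]$ and
$\partial_Y\Phi=-\frac i\theta[\hat X,\Phi]$. Multiplication from the left is
the Bopp shift. The inverse spatial metric is
$\sum_{\alpha=0}^3e_\alpha\otimes e_\alpha$, where
$e_0=\sqrt f\,\partial_r$ and $e_1,e_2,e_3$ are the rotation generators
divided by $r$. We write $e_\alpha=e_\alpha^i\partial_i$ in the coordinates
$X,Y,Z$, apply (\ref{rule}) to the components, and put
$D_\alpha=\hat e_\alpha^i\partial_i$. The Lagrangian is
\begin{equation}\label{lag}
L=2\pi\theta\int dZ\,\Tr\Big[\dot\Phi^\dagger\hat f^{-1}\dot\Phi
-\sum_\alpha(D_\alpha\Phi)^\dagger D_\alpha\Phi\Big].
\end{equation}
On each half-space we introduce
\begin{equation}
\xi=\frac1{2\kappa}\ln\frac{|Z|}{R},\qquad
W=\frac{2\kappa|Z|}{f}=\frac{2\kappa u|c|}{f},\qquad
\Psi=(2\pi\theta\hat W)^{1/2}\Phi .
\end{equation}
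The function $W$ is smooth and positive up to $Z=0$, where it equals
$\lambda|c|$. The kinetic term becomes
$\|\dot\Psi\|^2=\sum_\pm\int d\xi\,\Tr\dot\Psi^\dagger\dot\Psi$.

Let $\mathcal D$ be the space of finite sums of fields
$h(\xi)|n\rangle\langle n'|$ on either half-space, with $h$ smooth and
compactly supported. We call an operator on $\mathcal D$ \emph{tame} if it is
a differential operator in $\xi$, changes $n$ and $n'$ by bounded amounts,
and has matrix elements smooth in $|Z|\in[0,\infty)$. No uniformity in $n,n'$
is required. Since $\partial_\xi=2\kappa Z\partial_Z$, sums, products and
formal adjoints of tame operators are tame, and those of the form $|Z|P$ with
$P$ tame make up an ideal.

For $\alpha=1,2,3$ we have $e_\alpha^Z=Z(e_\alpha c)/c$, and
$e_\alpha^X,e_\alpha^Y$ are smooth up to $Z=0$. So
$D_\alpha\hat W^{-1/2}$ is tame. For $\alpha=0$,
\begin{equation}
\sqrt{2\kappa|Z|}\;e_0=W^{-1/2}\Big[u'|c|\,\partial_\xi
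+2\kappa|Z|\big((\partial_rX)\partial_X+(\partial_rY)\partial_Y\big)\Big],
\end{equation}
where $\partial_r$ is taken at fixed angles. The ratio
$u'|c|/W=u'f/2\kappa u$ equals $1$ at $Z=0$ for every $j$. Hence
$\sqrt{2\kappa|Z|}\,D_0\hat W^{-1/2}=\partial_\xi+|Z|P_0$ with $P_0$ tame.
Using $|dZ|=2\kappa|Z|d\xi$ in (\ref{lag}), we obtain the exact equation
\begin{equation}\label{wave}
\ddot\Psi+H\Psi=0,\qquad H=-\partial_\xi^2+e^{2\kappa\xi}P,\qquad
P\ \text{tame}.
\end{equation}
By (\ref{lag}), $H$ is symmetric and nonnegative on $\mathcal D$. We use the
same letter for any nonnegative self-adjoint extension, and put
$\Omega=\sqrt H$. The choice of extension includes the matching conditions on
the equatorial plane. Nothing below depends on it.

The waves that leave the horizon can be constructed by Cook's method. Let
$\psi^0(t)=h(t-\xi)|n\rangle\langle n'|$ on one half-space, and let
$\|\psi\|_k=\|(1+H)^k\psi\|$. By (\ref{wave}) and the ideal property,
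$J=(\partial_t^2+H)\psi^0$ satisfies $\|J(t)\|_k\le Ce^{2\kappa t}$ for
$t\le0$ and each integer $k\ge0$. Since
$\|\Omega^{-1}\sin\Omega t\|\le|t|$,
\begin{equation}
\psi(t)=\psi^0(t)-\int_{-\infty}^tdt'\,
\frac{\sin\Omega(t-t')}{\Omega}\,J(t')
\end{equation}
is an exact solution of (\ref{wave}), and
\begin{equation}\label{cook}
\|\psi-\psi^0\|_k+\|\dot\psi-\dot\psi^0\|_k\le Ce^{2\kappa t},\qquad t\le0 .
\end{equation}
We denote by $\psi_\tau(t)=\psi(t-\tau)$ the same packet emitted a time
$\tau$ later, and define $\psi^0_\tau$ likewise. After canonical quantization
the amplitude of the field in the packet is measured by
\begin{equation}
B(\psi)=\langle\dot\psi,\dot\Psi\rangle+\langle H\psi,\Psi\rangle ,
\end{equation}
which we evaluate at $t=0$. For a solution it does not depend on $t$. The
same is true of its commutator, and evaluating this as $t\to-\infty$ gives
\begin{equation}\label{comm}
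[B(\psi_\tau),B(\psi_\tau)^\dagger]
=\frac1\pi\int_{-\infty}^\infty d\omega\,\omega^3|\tilde h(\omega)|^2,\qquad
\tilde h(\omega)=\int d\eta\,h(\eta)e^{i\omega\eta}.
\end{equation}

As in commutative space, a condition on the state is needed. We follow
\cite{haag}. The central variables
\begin{equation}
U=-e^{-\kappa(t-\xi)},\qquad V=e^{\kappa(t+\xi)}
\end{equation}
satisfy $UV=-u|c|/R$. By (\ref{reg}) they differ from the Kruskal coordinates
by a smooth positive factor on each open hemisphere, so they are regular
coordinates at the horizon. Increasing $\tau$ contracts the initial data of
$\psi^0_\tau$ towards $U=V=0$ by the factor $e^{-\kappa\tau}$. We call a state
\emph{regular} if it has two properties. First, for some $C$ and $k$ and all
initial data,
\begin{equation}\label{temp}
\langle B(\psi)^\dagger B(\psi)\rangle^{1/2}
\le C\big(\|\psi(0)\|_k+\|\dot\psi(0)\|_k\big).
\end{equation}
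Second, its short distance limit at the horizon is the vacuum. For
$H=-\partial_\xi^2$ one has $B=2\int dU\,\overline{h'}\,\partial_U\Psi_{nn'}$,
and the vacuum two-point function of $\partial_U\Psi_{nn'}$ is
$-1/[4\pi(U-U'-i0)^2]$. So we require
\begin{equation}\label{scal}
\lim_{\tau\to\infty}\langle B(\psi^0_\tau)^\dagger B(\psi^0_\tau)\rangle
=-\frac1\pi\int dU\,dU'\,
\frac{h'(\eta)\,\overline{h'(\eta')}}{(U-U'-i0)^2},
\end{equation}
where $U=-e^{-\kappa\eta}$ and $U'=-e^{-\kappa\eta'}$. This is the form of the
horizon limit of Hadamard states in commutative space \cite{haag,kw}. A
regular state need not be stationary.

By (\ref{cook}) and (\ref{temp}), we may replace $\psi^0_\tau$ by the exact
solution $\psi_\tau$ in (\ref{scal}). On the right side,
$dU\,dU'/(U-U')^2=\kappa^2d\eta\,d\eta'/4\sinh^2[\kappa(\eta-\eta')/2]$, and
\begin{equation}
-\frac{\kappa^2}{4\sinh^2[\kappa(\eta-i0)/2]}
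=\int_{-\infty}^\infty d\omega\,
\frac{\omega\,e^{i\omega\eta}}{e^{2\pi\omega/\kappa}-1}.
\end{equation}
Hence in every regular state
\begin{equation}\label{planck}
\lim_{\tau\to\infty}\langle B(\psi_\tau)^\dagger B(\psi_\tau)\rangle
=\frac1\pi\int_{-\infty}^\infty d\omega\,
\frac{\omega^3|\tilde h(\omega)|^2}{e^{2\pi\omega/\kappa}-1}.
\end{equation}
Comparison with (\ref{comm}) shows that the occupation number at late times is
the Planck factor, for all $n$ and $n'$.

We must still show that regular states exist. Let
$F_T(\omega)=\omega/(e^{\omega/T}-1)$, with $F_T(0)=T$. Expanding $\Psi$ in
particle and antiparticle operators, one finds in the thermal state of
temperature $T$
\begin{equation}\label{kms}
\langle B(\psi)^\dagger B(\psi)\rangle
=\frac12\sum_\pm\langle\gamma_\pm,F_T(\pm\Omega)\gamma_\pm\rangle,\qquad
\gamma_\pm=\Omega\psi(0)\pm i\dot\psi(0).
\end{equation}
The right side is a sum of matrix elements of bounded continuous functions
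of $H$ between the vectors $(1+H)\psi(0)$ and $(1+H)\dot\psi(0)$. So
(\ref{temp}) holds with $k=1$. Let $H_\tau$ be $H$ translated by
$\xi\to\xi-\tau$, and let $H_\infty=-\partial_\xi^2$. For
$\chi\in\mathcal D$, (\ref{wave}) gives $H_\tau\chi\to H_\infty\chi$, and so
\begin{equation}
\big[(1+H_\tau)^{-1}-(1+H_\infty)^{-1}\big](1+H_\infty)\chi
=(1+H_\tau)^{-1}(H_\infty-H_\tau)\chi\to0 .
\end{equation}
The space $(1+H_\infty)\mathcal D$ is dense, so the resolvents converge
strongly. All bounded continuous functions of $H_\tau$ then converge strongly
as well (\cite{rs}, Theorem VIII.20). Thus for the data of $\psi^0_\tau$ the
limit of (\ref{kms}) may be computed with $H_\infty$. The Fourier transforms
of $\gamma_\pm$ are then $(|\omega|\pm\omega)\tilde h$, and the limit is
$\pi^{-1}\int d\omega\,\omega^2F_T(\omega)|\tilde h|^2$. Since $F_T$ increases
strictly with $T$, this equals the right side of (\ref{planck}) for exactly
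one temperature,
\begin{equation}\label{th}
T_{\rm H}=\frac{\kappa}{2\pi}.
\end{equation}
\emph{The thermal state is regular if and only if $T=T_{\rm H}$, and in every
regular state the horizon radiates at this temperature.}

\section{Conclusion}
For the regular noncommutativity tensor (\ref{wald}) the horizon of the
Schwarzschild black hole is the Podle\'s sphere with
$q=\exp(-\theta/8G^2M^2)$, and
\begin{gather}
r_{\rm h}=2GM,\qquad T_{\rm H}=\frac1{8\pi GM},\qquad
A_n=2\pi\theta\,q^{2n+1},\\
A=\frac{2\pi\theta}{\sinh(\theta/8G^2M^2)}
=16\pi G^2M^2-\frac{\pi\theta^2}{24G^2M^2}+O(\theta^4).
\end{gather}
The closed formulae hold for all $\theta>0$ and $M>0$, so there is no minimal
mass. They replace the momentum dependent expressions of \cite{n1,n2}, which
rest on a tensor that is singular at the horizon. Any other field equation
that gives a profile $u$ of the class considered changes only the number
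$\lambda$ in (\ref{q}) and (\ref{area}).

The derivations used only that $f$ has bounded derivatives and increases from
a simple zero at $R$ to $1$. They therefore cover the nonextremal
Reissner--Nordstr\"om black hole too. There $u=rf$ again solves
(\ref{maxwell}), so $\lambda=2\kappa R$ and $q=e^{-\kappa\theta/R}$. As
extremality is approached, $q\to1$ and the relations (\ref{podles}) become
commutative at fixed $\theta$.

These results have limits. Conditions (i)--(iv) and Eq.~(\ref{maxwell}) are
postulates for a background tensor whose own gravity is neglected. The
$\theta$-dependence of the total area refers to the ordering (\ref{rule}),
and another ordering can change it at order $\theta^2$. Equation
(\ref{planck}) describes the radiation as it leaves the horizon. The flux at
infinity also involves greybody factors and the matching conditions on the
equatorial plane, which we have not determined. We have not treated the
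interior or rotating black holes.

\begin{thebibliography}{99}
\bibitem{sw} N. Seiberg and E. Witten, JHEP {\bf 09} (1999) 032.
\bibitem{gm} J. Gomis and T. Mehen, Nucl. Phys. B {\bf 591} (2000) 265.
\bibitem{cst} M. Chaichian, M. M. Sheikh-Jabbari and A. Tureanu,
Phys. Rev. Lett. {\bf 86} (2001) 2716.
\bibitem{n1} F. Nasseri, {\it Schwarzschild black hole in noncommutative
spaces}, hep-th/0508051.
\bibitem{n2} F. Nasseri, {\it The event horizon of the Schwarzschild black
hole in noncommutative spaces}, hep-th/0508122.
\bibitem{nss} P. Nicolini, A. Smailagic and E. Spallucci,
Phys. Lett. B {\bf 632} (2006) 547.
\bibitem{gauge} M. Chaichian, A. Tureanu and G. Zet, Phys. Lett. B {\bf 660}
(2008) 573; T. Juri\'c, A. Naveena Kumara and F. Po\v zar, arXiv:2503.08560.
\bibitem{recent} A. A. Ara\'ujo Filho, I. P. Lobo, P. H. M. Barros and
A. R. Queiroz, arXiv:2601.13171; S. Zaim and F. Z. Bara, arXiv:2607.11991.
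\bibitem{ss} P. Schupp and S. Solodukhin, arXiv:0906.2724.
\bibitem{os} T. Ohl and A. Schenkel, JHEP {\bf 10} (2009) 052,
arXiv:0906.2730.
\bibitem{fuzzy} B. P. Dolan, JHEP {\bf 02} (2005) 008;
P. Dorau, A. Much and R. Verch, arXiv:2612.07497.
\bibitem{bm} E. J. Beggs and S. Majid, arXiv:0912.1553.
\bibitem{hsy} P.-M. Ho, W.-H. Shao and T. Yoda, arXiv:2604.04774.
\bibitem{bs} D. N. Blaschke and H. Steinacker, Class. Quantum Grav. {\bf 27}
(2010) 185020, arXiv:1005.0499.
\bibitem{wald} R. M. Wald, Phys. Rev. D {\bf 10} (1974) 1680.
\bibitem{pod} P. Podle\'s, Lett. Math. Phys. {\bf 14} (1987) 193.
\bibitem{dlps} L. Dabrowski, G. Landi, M. Paschke and A. Sitarz,
math/0408034.
\bibitem{sheu} A. J.-L. Sheu, Commun. Math. Phys. {\bf 135} (1991) 217.
\bibitem{rsv} J. M. Romero, J. A. Santiago and J. D. Vergara,
hep-th/0305080.
\bibitem{nm} M. Noumi and K. Mimachi, Commun. Math. Phys. {\bf 128} (1990)
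521.
\bibitem{haag} R. Haag, H. Narnhofer and U. Stein, Commun. Math. Phys.
{\bf 94} (1984) 219; K. Fredenhagen and R. Haag, Commun. Math. Phys.
{\bf 127} (1990) 273.
\bibitem{kw} B. S. Kay and R. M. Wald, Phys. Rep. {\bf 207} (1991) 49.
\bibitem{rs} M. Reed and B. Simon, {\it Methods of Modern Mathematical
Physics I: Functional Analysis} (Academic Press, 1980).
\end{thebibliography}
\end{document}
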